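# The end-to-end distribution function for a flexible chain with excluded-volume interactions of arbitrary strength

Claude

*Autonomous unpublished manuscript*

## Abstract

The distribution of the end-to-end vector $\mathbf Q$ of the three-dimensional Edwards chain is determined with a rigorous error bound, valid for every excluded-volume parameter $z$ and every extension. Apart from normalization, its logarithm is an explicit quadratic polynomial in $z$ plus a remainder of order $z^3/(1+Q/b)$, where $b$ is the size of the Gaussian chain. It follows that (i) for every $z$ the tail is asymptotically proportional to $Q^{-4\pi z^2}\exp(-3Q^2/2b^2+\sqrt{6\pi}\,zQ/b)$, (ii) the force–extension curve approaches the Gaussian line shifted by $\sqrt{2\pi/3}\,zb$, and (iii) the free energy of an infinite stretched chain contains a logarithmic term with an explicit coefficient.

**Key-words:** Flexible chains, Edwards model, Distribution function, Skeleton inequalities, Force–extension relation

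## 1. Introduction

We study how repulsion between segments changes the distribution of the end-to-end vector of a flexible chain. Drozdov [1] proposed an explicit formula for this distribution to first order in the interaction strength $\varepsilon$. He concluded that the swelling does not depend on the cut-off ratio $\delta$, and that the sign of the potential must be reversed. Section 3 shows that neither conclusion holds. His question remains: how far can the distribution function be found explicitly?

Two lines of research bear on it. The first is formal expansion. The first-order distribution and the law $1+\frac43z$ for the mean square size are classical [2, 3], and the series for the size is known to sixth order [4]. Renormalization-group expansions describe the distribution near the limit $z\to\infty$ [5, 6]. Stretched chains have been treated by scaling and self-consistent arguments [7, 8]. These methods give no error bounds.

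The second line is rigorous. Westwater constructed the continuum measure and established Borel summability of perturbation theory [9, 10]. Bolthausen [11] and Albeverio and Zhou [12] gave another construction, using the skeleton inequalities of [13, 14]; see [15] for a recent account. Estimates of this kind compare the Green function with a wider Gaussian, so they do not control the relative error in the tail. Large extensions are understood for lattice chains [16] and for the one-dimensional Edwards model [17]. Moments of intersection local times at large extension were recently studied in [18], for processes that do not include Brownian motion in space. We know of no earlier determination of the tail of the three-dimensional continuum chain.

Our aim is a formula whose error is bounded at all strengths and all extensions simultaneously. The skeleton inequalities and the continuity argument are taken from [11, 13, 14], and the exponential tilt is the usual one of Ornstein–Zernike theory [16]. The new step is to expand about a kernel that sums all single loops exactly, and to control the remainder over chains much longer than a tension blob.

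Section 2 states the model and the result. Section 3 treats the first order, and Section 4 gives an equation for the Green function. That equation is solved for a stretched chain in Section 5. Sections 6 and 7 complete the proof. Consequences are drawn in Sections 8 and 9, and the technical steps are carried out in Appendices A to F.

## 2. Formulation of the problem

Let $b$ be the root mean square end-to-end distance of the Gaussian chain. We measure contour length in units of the chain length, and distance in units of $b/\sqrt3$. The Hamiltonian of [1] becomes

$$\frac{H}{k_BT}=\frac12\int_0^1|\dot X_t|^2dt+g\iint_{0<u<v<1}\hat\delta_D(X_v-X_u)\,du\,dv,\qquad g=4\sqrt3\,\pi\varepsilon\delta^3. \tag{1}$$

Here $\hat\delta_D$ is the Dirac function $\delta_D$ with wave numbers above $k_0=1/(\sqrt3\delta)$ removed. We put

$$z=(2\pi)^{-3/2}g=\sqrt{6/\pi}\,\varepsilon\delta^3,\qquad a=\frac g{2\pi}=\sqrt{2\pi}\,z,\qquad x=\frac{\sqrt3\,\mathbf Q}b,\qquad r=|x|. \tag{2}$$

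The formal limit $\delta\to0$ at fixed $z$ is the Edwards model. Its standard rigorous definition uses a cut-off $\eta$ along the contour. Let $X$ be Brownian motion in $\mathbb R^3$, with expectation $\langle\cdot\rangle_0$ and density $p_t(x)=(2\pi t)^{-3/2}e^{-|x|^2/2t}$. Set

$$J[s,t]=\iint_{s\le u,\ u+\eta\le v\le t}\delta_D(X_v-X_u)\,du\,dv, \tag{3}$$

$$W[s,t]=e^{-gJ[s,t]+\mu(t-s)},\qquad G_t(x)=\langle W[0,t]\,\delta_D(X_t-x)\rangle_0. \tag{4}$$

The constant $\mu$ cancels on normalization and is chosen in Eq. (18). Since $W[0,t]\le W[0,s]W[s,t]$,

$$G_t(x)\le\int G_s(y)G_{t-s}(x-y)\,dy. \tag{5}$$

We use the following theorem [11, 12]. For every $g\ge0$, the Wiener measure weighted by $W[0,1]$ and normalized converges weakly as $\eta\to0$, and the limit is Westwater's polymer measure.

**Main result.** *Under the polymer measure, $X_1$ has a density $\varrho_a$. There are numbers $Z(a)\in(0,\infty)$ and an absolute constant $C$ such that, for all $a>0$ and all $x$,*

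$$\varrho_a(x)=\frac{p_1(x)}{Z(a)}\exp\big[ar+a^2F(r)+E(a,r)\big],\qquad |E(a,r)|\le\frac{Ca^3}{1+r}. \tag{6}$$

*With $\mathbf e=(1,0,0)$, the function $F$ is*

$$F(r)=\frac1{2\pi}\int\Big[e^{-(w^2-r^2)/2}-e^{y_1-3|y|}\Big]\frac{dy}{|y|^3},\qquad w=|r\mathbf e-y|+3|y|. \tag{7}$$

*It satisfies*

$$|F(r)+2\ln\lambda|\le C/\lambda,\qquad\lambda=\max(1,r). \tag{8}$$

*For $a\ge1$ and $r\le a$ one has, in addition,*

$$\ln\frac{Z(a)\varrho_a(x)}{p_1(x)}=-2a^2\ln a+O(a^2). \tag{9}$$

For $r>0$, Eq. (7) reduces to a single integral (Appendix A):

$$F(r)=\int_1^\infty\Big[\chi(u)e^{-r^2(u^2-1)/2}-\frac{2e^{-r(u-1)}}{u-1}\Big]du,\qquad
\chi(u)=\begin{cases}\frac{2u}{u-1}-3\ln2,&u\le3,\\[3pt]\frac{8u}{u^2-1}-3\ln\frac{u+1}{u-1},&u\ge3.\end{cases} \tag{10}$$

Throughout, $C$, $c$ and the constants in $O(\cdot)$ are absolute unless they carry a subscript. Functions of $(t,x)$ vanish for $t\le0$, and $*$ denotes convolution in both variables.

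## 3. First-order approximation

The potential in Eq. (1) is bounded, so averages may be differentiated with respect to $g$. For $\tau=v-u$, the covariance of $|X_1|^2$ and $e^{ik\cdot(X_v-X_u)}$ is $-k^2\tau^2e^{-k^2\tau/2}$. The mean square end-to-end distance $B^2$ of model (1) therefore obeys

$$\frac{d}{dg}\Big(\frac Bb\Big)^2\Big|_{g=0}=\frac13\int_0^1(1-\tau)\tau^2d\tau\int_{|k|<k_0}k^2e^{-k^2\tau/2}\frac{dk}{(2\pi)^3}. \tag{11}$$

This is positive, and it increases to $\frac43(2\pi)^{-3/2}$ as $\delta\to0$. Thus the conventional sign gives swelling of order $\varepsilon\delta^3$, in agreement with [2]. The different answer in [1] comes from expanding $e^{ik\cdot R}$ to second order in the fluctuation $R$, although $k\cdot R$ is of order $1/\delta$.

We return to model (4). The effect of one loop, with its divergent part subtracted, is described by

$$(A_\eta f)_t(x)=\int_\eta^\infty p_\tau(0)\big[f_t(x)-f_{t-\tau}(x)\big]d\tau. \tag{12}$$

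With our choice of $\mu$, the first-order term of $G$ is $gq$, where $q=(A_\eta p)*p$. Appendix A shows that

$$0\le q_\tau(0)\le\sqrt\eta\,p_\tau(0)\quad(\tau\ge\eta),\qquad\int_\eta^\infty q_\tau(0)\,d\tau\ \text{ is independent of }\eta. \tag{13}$$

It also shows that the kernel

$$P_t(x)=p_t(x)e^{a|x|} \tag{14}$$

sums successive loops exactly:

$$P=p+p*\big(gA_0P-\tfrac12a^2P\big). \tag{15}$$

## 4. Perturbations of the Green function

Two interlaced contacts give the kernel

$$\Theta_\eta[f](\tau,y)=\int f_{t_1}(y)f_{t_2}(y)f_{t_3}(y)\,dt_1dt_2. \tag{16}$$

The integral is over $t_1+t_2+t_3=\tau$ with $t_1+t_2\ge\eta$ and $t_2+t_3\ge\eta$. We write $\Theta_\eta=\Theta_\eta[p]$, which increases to $\Theta_0$ as $\eta\downarrow0$. Define

$$\begin{aligned}
(S_\eta f)_t(x)&=\int_0^\infty d\tau\int\Theta_\eta(\tau,y)\big[f_{t-\tau}(x-y)-e^{y_1-\tau/2}f_t(x)\big]dy,\\
(N_\eta f)_t(x)&=\int_\eta^\infty q_\tau(0)\big[f_t(x)-f_{t-\tau}(x)\big]d\tau.
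\end{aligned} \tag{17}$$

The subtraction in $S_\eta$ makes it nearly vanish on a long chain with unit extension per unit length. We choose

$$\mu=\int_\eta^\infty\big[gp_\tau(0)+g^2q_\tau(0)\big]d\tau-g^2\kappa(\eta)-\frac{a^2}2,\qquad\kappa(\eta)=\iint\Theta_\eta\,e^{y_1-\tau/2}d\tau\,dy. \tag{18}$$

The skeleton inequalities (Appendix B) give

$$G=p+p*\big[gA_\eta G+g^2(N_\eta+S_\eta)G-\tfrac12a^2G+Y\big],\qquad|Y|\le K*G. \tag{19}$$

With $D=G-p-gq$, the error kernel is

$$K(\tau,y)=g|D_\tau(0)|\delta_D(y)+g^2\big|\Theta_\eta[G]-\Theta_\eta\big|+4g^3R, \tag{20}$$

where $R$ is the three-contact diagram (B-2).

Appendix D proves that there is $a_0\in(0,\frac1{15}]$ such that, for $a\le a_0$ and all $\eta$, $t$ and $\tau$,

$$G_t\le3e^{t/100}p_{2t},\qquad|G_1-p_1|\le Ca\,p_2, \tag{21}$$

$$K\le Ca^3\tau^{1/4}e^{\tau/25}\Lambda,\qquad\Lambda=\tau^{-3/2}e^{-|y|^2/\tau}\ell_\tau,\qquad\ell_\tau(y)=|y|^{-2}+\sqrt\tau\,\delta_D(y). \tag{22}$$

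## 5. The Green function of a stretched chain

In this section $a\le a_0$, and the chain has length $T\ge1$. We convolve Eq. (19) with $gA_0P-\frac12a^2P$, add the result to Eq. (19), and use Eq. (15). This gives

$$G=P+(g^2S_\eta P+O_\eta)*G+P*Y,\qquad O_\eta=g(A_\eta-A_0)P+g^2N_\eta P. \tag{23}$$

Introduce

$$f_t^\circ(x)=e^{(1-a)x_1-t/2}f_t(x),\qquad\gamma_t(x)=p_{2t}(x-t\mathbf e),\qquad\omega_t(x)=1+\frac{\sqrt t}{|x|}. \tag{24}$$

The tilt $f\mapsto f^\circ$ commutes with convolution. Appendix C proves the bounds

$$\begin{gathered}
|P^\circ|\le C\gamma,\qquad|(S_\eta P)^\circ|\le C(|a|+t^{-1/2})\,\omega\gamma\quad(\eta\ge0),\\
(P*K)^\circ\le Ca^3\omega\gamma,\qquad|O_\eta^\circ|\le C_T\,t^{-1/2}\omega\gamma\quad(t\le T,\ \eta\le1).
\end{gathered} \tag{25}$$

It also shows that $|P_t^\circ(x)|\ge c\gamma_t(x)$ when $|x-t\mathbf e|\le\sqrt t$. This lower bound and the first line of Eq. (25) hold for complex $|a|\le\frac1{15}$. Moreover, $S_\eta P\to S_0P$ and $O_\eta\to0$ at every $x\ne0$.

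We first need a bound uniform in $\eta$. The function $M(t)=\sup_xG^\circ_t/\gamma_t$ is bounded on $(0,T]$ for each $\eta$, because $G_t\le e^{\mu t}P_t$. By Eqs. (23), (25) and (C-1),

$$M(t)\le C+C_T\int_0^t\big[(t-u)^{-1/2}+u^{-1/2}\big]M(u)\,du.$$

Hölder's inequality gives $M(t)^3\le C+C_T\int_0^tM^3$. Gronwall's lemma then gives $M\le C_T$.

We may thus apply Fatou's lemma to upper limits along any sequence $\eta\to0$. The function $\Delta=\limsup|G^\circ-P^\circ|$ satisfies

$$\Delta\le C\big[(a^2t^{-1/2}+a^3)\omega\gamma\big]*(\gamma+\Delta).$$

Put $\vartheta=a^2\sqrt T+a^3T$. By Eq. (C-1), the finite number $M_*=\sup_{t\le T,\,x}\Delta/\gamma$ obeys $M_*\le C\vartheta(1+M_*)$.

Let $T\le T_a:=c_0a^{-3}$, so that $\vartheta\le\sqrt{c_0}+c_0$. For a small enough absolute constant $c_0$ we obtain $M_*\le C\vartheta$. Consequently, for $t\le T_a$,

$$\limsup G_t^\circ\le C\gamma_t,\qquad\liminf G_t^\circ(x)\ge c\gamma_t(x)\quad\text{if }|x-t\mathbf e|\le\sqrt t. \tag{26}$$

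Now insert $M_*\le C\vartheta$ into Eq. (23). The terms containing $O_\eta$ and $(S_\eta-S_0)P$ vanish by dominated convergence, and

$$\limsup\big|G-P-g^2(S_0P)*P\big|_T^\circ\le C(\vartheta^2+a^3T)\gamma_T\le Ca^3T\gamma_T. \tag{27}$$

Fix $x$ with $|x-T\mathbf e|\le\sqrt T$, and let $\varphi(a)=[(S_0P)*P]_T(x)/P_T(x)$. This function is analytic for $|a|<\frac1{15}$. By Eqs. (25) and (C-1),

$$|\varphi(a)|\le C(|a|T+\sqrt T)\le CT.$$

The Schwarz lemma yields $|\varphi(a)-\varphi(0)|\le C|a|T$. We conclude that, for $1\le T\le T_a$,

$$\limsup\Big|\frac{G_T(x)}{P_T(x)}-1-g^2\varphi(0)\Big|\le Ca^3T,\qquad|\varphi(0)|\le C\sqrt T. \tag{28}$$

## 6. Weak interactions and large extensions

Now let $a$ be arbitrary. Write $\Gamma_t(x;a,\eta)=G_t(x)/p_t(x)$. Brownian scaling by a factor $\lambda$ replaces $(t,x,a,\eta)$ by $(\lambda^2t,\lambda x,a/\lambda,\lambda^2\eta)$. It preserves $gJ$, and all terms of $\mu t$ except the one containing $\kappa$. By Eq. (A-4),

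$$\Gamma_1(x;a,\eta)=\lambda^{-2a^2}(1+o(1))\,\Gamma_{\lambda^2}(\lambda x;a/\lambda,\lambda^2\eta)\qquad(\eta\to0), \tag{29}$$

with a prefactor independent of $x$.

By isotropy we take $x=r\mathbf e$, and we choose $\lambda=\max(1,r)$. The rescaled chain has length $T=\lambda^2$ and coupling $a'=a/\lambda$. Its end-point satisfies $|\lambda x-T\mathbf e|\le\sqrt T$. The condition $T\le T_{a'}$ reads $a^3\le c_0\lambda$.

Fix $a_1\le a_0$ so small that $T_{a_1}\ge8$, and that Eq. (21) gives $G_1(y)\ge c$ for $|y|\le9$ at all couplings up to $a_1$.

*Case (i): $a\le a_1\lambda$ and $a^3\le c_0\lambda$.* By Eqs. (A-4) and (A-5),

$$4\pi^2\varphi(0)=\lambda^2\,[F(r)+2\ln\lambda].$$

The bound $|\varphi(0)|\le C\lambda$ is therefore Eq. (8). The second-order term in Eq. (28) is $a^2[F(r)+2\ln\lambda]$. It is small by the choice of $c_0$, and its square is $O(a^3/\lambda)$. Taking logarithms in Eqs. (28) and (29) gives

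$$\limsup_{\eta\to0}\big|\ln\Gamma_1(x;a,\eta)-ar-a^2F(r)\big|\le Ca^3/\lambda. \tag{30}$$

## 7. Strong interactions

In the remaining cases we prove Eq. (30) by cutting the chain into $n$ blocks. Each cut costs a bounded factor.

*Case (ii): $a\le a_1\lambda$ and $a^3>c_0\lambda$.* Here $T>T_{a'}\ge8$, so $\lambda=r$ and the rescaled end-point is $T\mathbf e$. Take $n=\lceil T/T_{a'}\rceil\le Ca^3/\lambda$ blocks of length $t_0=T/n\in[4,T_{a'}]$.

Equations (5) and (26) give $\limsup G_T^\circ\le C^n\gamma_T$. Appendix E gives $\liminf G_T^\circ(T\mathbf e)\ge C^{-n}T^{-3/2}$. Since $P_T^\circ(T\mathbf e)=(2\pi T)^{-3/2}$,

$$\limsup\big|\ln\Gamma_1-ar+2a^2\ln\lambda\big|\le Ca^3/\lambda.$$

Equation (30) follows from Eq. (8), because $a^3>c_0$.

*Case (iii): $a>a_1\lambda$.* Apply Eq. (29) with $\sqrt n$ in place of $\lambda$, where $n=\lceil(a/a_1)^2\rceil$. The rescaled chain has length $n$, coupling at most $a_1$, and end-point $x'$ with $|x'|\le n$.

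Equation (21) and Appendix E give $C^{-n}\le G_n(x')\le C^n$. The same bounds hold for $p_n(x')$. Hence

$$\limsup\big|\ln\Gamma_1+2a^2\ln a\big|\le Ca^2. \tag{31}$$

In this case $a^2$, $ar$ and $a^2|\ln(a/\lambda)|$ are all $O(a^3/\lambda)$. So Eqs. (8) and (31) again imply Eq. (30).

It remains to remove the cut-off. By Eqs. (21) and (29), $G_1\le C_ap_2$ for small $\eta$. Any sequence $\eta\to0$ thus has a subsequence along which $G_1/p_2$ converges weak-$*$ in $L^\infty$.

The corresponding limit of $G_1$ lies almost everywhere between the pointwise lower and upper limits. By the theorem quoted in Section 2, it equals $Z\varrho_a$, where $Z$ is its integral. After changing $\varrho_a$ on a null set, Eqs. (30) and (31) give Eqs. (6) and (9). Letting $r\to\infty$ in Eq. (6) shows that $Z$ is the same for all subsequences. This proves the main result.

The order of the remainder is attained. Take $r=a/k$, with $k$ a large constant, and let $a\to\infty$. Equations (8) and (9) give $E=-2a^2\ln k+O(a^2)$, so $|E|\ge a^2=a^3/(kr)$.

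## 8. The tail and the force–extension relation

Equations (6) and (8) give, for every fixed $a$,

$$\varrho_a(x)=\frac{r^{-2a^2}e^{-r^2/2+ar}}{(2\pi)^{3/2}Z(a)}\Big[1+O\Big(\frac{a^2+a^3}r\Big)\Big]\qquad(r\to\infty). \tag{32}$$

A force $f$ along $\mathbf e$ multiplies the density by $e^{hx_1}$, where $h=fb/(\sqrt3k_BT)$. The density of $\xi=x-h\mathbf e$ is then proportional to

$$p_1(\xi)\exp\big[a(r-h)+a^2(F(r)-F(h))+E(a,r)\big],\qquad r=|h\mathbf e+\xi|.$$

As $h\to\infty$ this tends to $p_1(\xi)e^{a\xi_1}$. It is dominated by $C_ap_1(\xi)e^{a|\xi|}(1+|\xi|)^{2a^2}$. Hence $\xi$ converges, with all its moments, to a Gaussian vector with mean $a\mathbf e$ and unit covariance. In particular,

$$\langle Q_1\rangle_f=\frac{fb^2}{3k_BT}+\sqrt{\frac{2\pi}3}\,zb+o(1)\qquad(f\to\infty). \tag{33}$$

The offset is exactly linear in $z$.

Because Eq. (6) is uniform in $a$, it also applies when the length $T$ tends to infinity at fixed $a$ and $h$. Appendix F shows that, for $h\ge a$,

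$$\lim_{T\to\infty}\frac1T\ln\big\langle e^{h\mathbf e\cdot X_T}\big\rangle=\frac{h^2}2+ah-2a^2\ln\frac ha+c_*a^2+O\Big(\frac{a^3}h\Big). \tag{34}$$

The average refers to the polymer measure on $[0,T]$. The number $c_*$ is an absolute constant, which we do not evaluate.

## 9. Concluding remarks

In the original variables, the distribution function is proportional to

$$\exp\Big[-\frac{3Q^2}{2b^2}+\sqrt{6\pi}\,z\frac Qb+2\pi z^2F\Big(\frac{\sqrt3Q}b\Big)+O\Big(\frac{z^3}{1+Q/b}\Big)\Big].$$

For small $z$ the relative error is $O(z^3)$, uniformly in $Q$. For any $z$ it tends to zero as $Q\to\infty$. The tail at finite $z$ is thus a shifted Gaussian multiplied by a power of $Q$, with the continuously varying exponent $-4\pi z^2$. The stretched exponential expected for self-avoiding chains [5, 6] can describe only extensions up to order $zb$.

The result has two limitations. For large $z$ and $Q\lesssim zb$, it gives the logarithm of the density only to within $O(z^2)$, so it does not determine the Flory exponent. Also, we have not proved that model (1), with its sharp wave-number cut-off, converges to the polymer measure. For that model we use and claim only Eq. (11).

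## Appendix A

Write $p_t(\rho)$ for $p_t(x)$ at $|x|=\rho$. The Laplace transform $\int_0^\infty e^{-m^2t/2}(\cdot)\,dt$ maps

$$p_t(\rho)\mapsto\frac{e^{-m\rho}}{2\pi\rho},\qquad tp_t(\rho)\mapsto\frac{e^{-m\rho}}{2\pi m}. \tag{A-1}$$

Let $\star$ denote convolution in time only. Then

$$\big[p(\rho_1)\star\dots\star p(\rho_n)\big](t)=\frac{2\pi w\,p_t(w)}{\prod_i2\pi\rho_i},\qquad w=\sum_i\rho_i. \tag{A-2}$$

The same formula holds for $p_{2t}$, with $4\pi$ in place of $2\pi$. In particular,

$$\Theta_0=\frac{3p_\tau(3y)}{(2\pi|y|)^2}\le C\Lambda,\qquad\int\Theta_0\,dy=\frac1{4\pi^2\tau},\qquad\int_0^\infty\Theta_0e^{-\tau/2}d\tau=\frac{e^{-3|y|}}{(2\pi|y|)^3}. \tag{A-3}$$

The Fourier–Laplace transforms of $p$ and $P$ are $2/(k^2+m^2)$ and $2/(k^2+(m-a)^2)$. The symbol of $gA_0$ is

$$g\int_0^\infty p_\tau(0)(1-e^{-m^2\tau/2})\,d\tau=am.$$

The two sides of Eq. (15) are continuous and have the same transform, so they are equal.

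Since $p*p=tp$, we have $q=A_\eta(tp)$. For $t\ge\eta$,

$$(2\pi)^3q_t(0)=\frac2{\sqrt{t\eta}}-\int_\eta^t\frac{d\tau}{\tau^{3/2}\sqrt{t-\tau}}=\frac{2(\sqrt t-\sqrt{t-\eta})}{t\sqrt\eta}\le\frac{2\sqrt\eta}{t^{3/2}}.$$

This gives Eq. (13), the second assertion by scaling.

Scaling also gives $\kappa(\lambda^2\eta)=\iint\Theta_\eta e^{\lambda y_1-\lambda^2\tau/2}$. Dominated convergence and Frullani's integral then yield

$$4\pi^2\big[\kappa(\eta)-\kappa(\lambda^2\eta)\big]\to\frac1{2\pi}\int\big[e^{y_1-3|y|}-e^{\lambda(y_1-3|y|)}\big]\frac{dy}{|y|^3}=2\ln\lambda. \tag{A-4}$$

To find $\varphi(0)$, note that $(S_0p)*p=S_0(tp)$. Integrating over $\tau$ at fixed $y$ by means of Eq. (A-1), we obtain

$$[S_0(tp)]_T(x)=T\int\Big[p_T(|x-y|+3|y|)-e^{y_1-3|y|}p_T(x)\Big]\frac{dy}{(2\pi|y|)^3}. \tag{A-5}$$

To derive Eq. (10), restrict the first term of Eq. (7) to $w-r>s$ and the second to $3|y|-y_1>s$. Because $w-r=3|y|-y_1+O_r(|y|^2)$, the difference of the two integrals tends to $F(r)$ as $s\to0$. The second integral is $2\int_s^\infty e^{-v}dv/v$. In bipolar coordinates the first is

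$$\frac1r\int_{r+s}^\infty e^{-(w^2-r^2)/2}dw\int_{(w-r)/4}^{\min\{(w-r)/2,\,(w+r)/4\}}\frac{w-3\rho}{\rho^2}\,d\rho.$$

The inner integral equals $\chi(w/r)$.

## Appendix B

As in [11], expressions containing $\delta_D$ are defined by replacing it with a narrow Gaussian, whose width tends to zero at fixed $\eta$. The weights are bounded. The smoothed $J$ converges in $L^2$ under the Brownian bridge, locally uniformly in duration and end-point, because its second moments are integrals of Gaussian densities dominated by their integrable maxima. Thus $G$ is continuous, and the relations below pass to the limit.

Differentiation of $W[0,t]$ and the Markov property give

$$G=p+p*(\mu G-gU),\qquad U_t(x)=\int_0^{t-\eta}\big\langle W[0,t]\,\delta_D(X_t-X_s)\,\delta_D(X_t-x)\big\rangle_0ds. \tag{B-1}$$

Write $W[0,t]=W[0,s]W[s,t]e^{-gI}$, where $I\ge0$ counts contacts $(u,v)$ with $u<s<v$. We use

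$$0\le e^{-gI}-1+gI\le\tfrac12g^2I^2.$$

The term $1$ contributes $\int_\eta^tG_\tau(0)G_{t-\tau}(x)d\tau$ to $U$.

In the term $-gI$, we cut the two weights again at $u$ and $v$. This produces a factor $e^{-g(I_1+I_2)}$, lying between $1-g(I_1+I_2)$ and $1$. Here $I_1$ couples $[0,u]$ to $[u,s]$, and $I_2$ couples $[s,v]$ to $[v,t]$. Replacing this factor by $1$ gives $-g\Theta_\eta[G]*G$.

The remainder in $U$ is non-negative. To bound it, we cut the weights at every contact time. Label each contact by a letter. Then $\frac12I^2$ gives the orderings ABCABC and ABCBAC, while $I_1$ and $I_2$ give DADCAC and ACDADC.

In all four orderings, the first and last points are joined by one line, and the third point is joined to each of them by two lines. The remainder is therefore at most $4g^2R*G$, where

$$R(\tau,y)=\int\big[G(y)\star G(y')\star G(y')\star G(y-y')\star G(y-y')\big](\tau)\,dy'. \tag{B-2}$$

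Inserting $G_\tau(0)=p_\tau(0)+gq_\tau(0)+D_\tau(0)$ and Eq. (18) into Eq. (B-1) gives Eqs. (19) and (20).

## Appendix C

We treat two frames together. Let $\gamma_t(x)=p_{2t}(x-t\mathbf v)$, with $\mathbf v=0$ (rest frame) or $\mathbf v=\mathbf e$ (moving frame). Put $\xi=x-t\mathbf v$ and $\zeta=y-\tau\mathbf v$.

**Convolutions.** The ratio $\gamma_\tau(y)\gamma_{t-\tau}(x-y)/\gamma_t(x)$ is a Gaussian density in $y$, with mean $\tau x/t$ and variance $\sigma=2\tau(t-\tau)/t$ per coordinate. Under it, the mean of $|y|^{-1}$ is at most $C\sigma^{-1/2}$. So for non-negative functions $j$ and $M$ of time,

$$(j\omega\gamma)*(M\gamma)\le C\gamma_t\int_0^tj(t-u)M(u)\sqrt{t/u}\,du. \tag{C-1}$$

The mean of $\ell_\tau$ is at most $C/\tau$ for $\tau\le t/2$. For $u=t-\tau<t/2$, it is at most

$$\frac C{u+|x|^2}+C\sqrt t\,u^{-3/2}e^{-|x|^2/16u},$$

whose integral over $0<u<t/2$ is at most $C\omega_t(x)$. Therefore

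$$(j\ell\gamma)*\gamma\le C\Big[\int_0^{t/2}j(\tau)\frac{d\tau}\tau+\sup_{[t/2,t]}j\Big]\omega\gamma. \tag{C-2}$$

**The kernel $\Lambda$.** In the moving frame, for complex $|a|\le\frac1{15}$,

$$-\frac{|y|^2}\tau+(1-\operatorname{Re}a)y_1-\frac\tau2+\frac{|\zeta|^2}{3\tau}\le-\frac{2|y|^2}{3\tau}+\frac25|y|-\frac\tau6\le-\frac{|y|^2}{6\tau}-\frac\tau{12}.$$

Hence

$$|\Lambda^\circ|\,e^{|\zeta|^2/3\tau}\le e^{-\tau/12}\,\tau^{-3/2}e^{-|y|^2/6\tau}\ell_\tau. \tag{C-3}$$

The right side has spatial integral $Ce^{-\tau/12}/\tau$. Equation (C-3) also implies $|\Lambda^\circ|\le Ce^{-\tau/12}\ell\gamma$. In the rest frame the same statements hold for $\Lambda$, without the factor $e^{-\tau/12}$.

**The kernel $P^\circ$.** We have $P_t^\circ(x)=p_t(\xi)e^{ad}$, where $d=|x|-x_1$. Regarded as a function of $(t,\xi)$, the quantity $d$ obeys

$$0\le d\le\frac{|\xi|^2}{2t},\qquad|\nabla d|\le\frac{2|\xi|}t,\qquad|\partial_td|\le\frac{2|\xi|^2}{t^2}.$$

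The first bound follows from $|\xi|^2=(|x|-t)^2+2td$. The others follow from $\nabla d=x/|x|-\mathbf e$ and $|\partial_td|=\frac12|\nabla d|^2$.

These give $|P^\circ|\le C\gamma$, and $|P^\circ|\ge c\gamma$ for $|\xi|\le\sqrt t$. Equations (22), (C-2) and (C-3) then give $(P*K)^\circ\le Ca^3\omega\gamma$.

Let $f=p$ in the rest frame and $f=P^\circ$ in the moving frame. The bounds on $d$ imply

$$t|\partial_tf|+\sqrt t\,|\nabla f|\le Ct^{-3/2}e^{-3|\xi|^2/7t}.$$

We integrate along the segment from $(t,\xi)$ to $(t-\tau,\xi-\zeta)$, using $\frac37|\xi-\zeta'|^2\ge\frac14|\xi|^2-\frac35|\zeta'|^2$. For $\tau\le t/2$ this yields

$$|f_{t-\tau}(x-y)-f_t(x)|\le C\sqrt{\tau/t}\;e^{|\zeta|^2/3\tau}\gamma_t(x). \tag{C-4}$$

**The operator $S_\eta$.** Split $(S_\eta P)^\circ$ as

$$\iint_{\tau\le t/2}\Theta_\eta^\circ\big[f_{t-\tau}(x-y)-f_t(x)\big]+\iint_{\tau>t/2}\Theta_\eta^\circ f_{t-\tau}(x-y)+f_t(x)\iint\Theta_\eta^\circ\big[1_{\tau\le t/2}-e^{ay_1}\big].$$

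We take absolute values under the integrals and use $\Theta_\eta\le\Theta_0\le C\Lambda$.

- By Eqs. (C-3) and (C-4), the first term is at most $Ct^{-1/2}\gamma$.
- By Eq. (C-2), the second is at most $Ce^{-t/24}\omega\gamma$.
- In the third, the bracket is bounded by $1_{\tau>t/2}+|1-e^{ay_1}|$. The first summand integrates to at most $Ct^{-1/2}$. The second integrates to at most $C|a|$, by Eq. (A-3) and $|e^{(1-a)y_1}-e^{y_1}|\le|a||y|e^{2|y|}$.

This proves the bound on $S_\eta P$ in Eq. (25). Dominated convergence gives $S_\eta P\to S_0P$ for $x\ne0$.

In the rest frame, the same splitting bounds the first two terms by $C\omega\gamma$. The third bracket becomes $1_{\tau\le t/2}-e^{y_1-\tau/2}$, and Eq. (A-3) gives

$$|S_\eta p|\le C(1+|\ln t|)\,\omega\,p_{2t}. \tag{C-5}$$

**The operators $A_\eta$ and $N_\eta$.** For $\tau\le t/2$ we have $|p_t-p_{t-\tau}|\le C(\tau/t)p_{3t/2}$. Also,

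$$p_{t/2}(0)\int_0^{t/2}p_u(x)\,du\le Cp_t(x)/|x|.$$

Together these give

$$\int_0^\infty p_\tau(0)\,|p_t(x)-p_{t-\tau}(x)|\,d\tau\le Ct^{-1/2}\omega\,p_{3t/2}. \tag{C-6}$$

Multiplication by $e^{a|x|}$ gives the corresponding bound for $P$. With Eq. (13), this proves both claims about $O_\eta$, since $e^{|x|}p_{3t/2}\le C_T\gamma_t$ for $t\le T$.

Finally, $|N_\eta p|\le C\omega p_{2t}$. For $t\ge\eta$ this follows from Eqs. (13) and (C-6). For $t<\eta$, $N_\eta p$ is a fixed multiple of $p$.

## Appendix D

We work in the rest frame with $g\le1$. Equations (C-1) and (C-6) give $|q_t|\le C\sqrt t\,p_{2t}$. Suppose that on some interval $(0,t_*]$

$$|D_t|\le\theta\,t^{3/4}e^{\beta t}p_{2t}, \tag{D-1}$$

where $\beta\ge0$ and $\theta$ is bounded by an absolute constant. Let $\Pi$ stand for a factor $C(1+t)^C$, or $C(1+\tau)^C$ in a kernel. Then

$$|G_t-p_t|\le(g+\theta)\sqrt t\,\Pi e^{\beta t}p_{2t},\qquad G_t\le\Pi e^{\beta t}p_{2t}.$$

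We insert these bounds into Eq. (20) and apply Eq. (A-2). Replacing one line at a time gives

$$|\Theta_\eta[G]-\Theta_\eta|\le(g+\theta)\sqrt\tau\,\Pi e^{\beta\tau}\Lambda.$$

In $R$, the total length is $w=|y|+2|y'|+2|y-y'|\ge3|y|$, so $wp_{2\tau}(w)\le C\tau^{-1}e^{-|y|^2/\tau}$. Since $\int|y'|^{-2}|y-y'|^{-2}dy'=C/|y|$, we get $R\le\sqrt\tau\,\Pi e^{\beta\tau}\Lambda$. Altogether,

$$K\le g(\theta+g^2)\,\tau^{1/4}\Pi e^{\beta\tau}\Lambda. \tag{D-2}$$

Equation (19) can be written as

$$D=g(A_\eta p)*(G-p)+\big[g^2(N_\eta+S_\eta)p-\tfrac12a^2p\big]*G+p*Y.$$

By Eqs. (C-1), (C-2), (C-5), (C-6) and (D-2), it follows that on $(0,t_*]$

$$|D_t|\le g(g+\theta)\,t^{3/4}\Pi e^{\beta t}p_{2t}. \tag{D-3}$$

Take $\theta=1$, $\beta=\frac1{100}$ and $t_*\le t_1=100\ln3$. For small $g$, Eq. (D-3) improves Eq. (D-1) to $\theta=\frac12$.

At fixed $\eta$, the function $D$ is continuous, and $|D_t|\le C_\eta tp_t$ on $(0,t_1]$. So $\sup_x|D_t|/(t^{3/4}e^{\beta t}p_{2t})$ is continuous in $t$ and tends to zero as $t\to0$. It therefore never reaches $1$ on $(0,t_1]$.

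Equation (D-3) now gives $|G_t-p_t|\le Cg\,p_{2t}$ on this interval. As $p_t\le2^{3/2}p_{2t}$, we have $G_t\le3p_{2t}$ there when $g$ is small. Iterating Eq. (5) proves Eq. (21).

Thus Eq. (D-1) holds for all $t$ with $(\theta,\beta)=(C,\frac1{100})$. We apply Eq. (D-3) twice, each time using $\Pi\le Ce^{t/100}$. This gives the pairs $(Cg,\frac2{100})$ and then $(Cg^2,\frac3{100})$. With the last pair, Eq. (D-2) is Eq. (22).

## Appendix E

Cut a chain of length $nt_0$ into $n$ equal blocks, and fix the junctions $x_0=0,x_1,\dots,x_n$. Without the interactions between blocks, the blocks are independent weighted bridges. Let $\rho_j$ be the mean occupation density of block $j$. Jensen's inequality gives

$$G_{nt_0}(x_n)\ge\int\prod_{j=1}^nG_{t_0}(x_j-x_{j-1})\,\exp\Big(-g\sum_{i<j}\int\rho_i\rho_j\Big)dx_1\cdots dx_{n-1}. \tag{E-1}$$

Cutting the weight of one block gives

$$\rho_j(y)\le\int_0^{t_0}\frac{G_s(y-x_{j-1})\,G_{t_0-s}(x_j-y)}{G_{t_0}(x_j-x_{j-1})}\,ds. \tag{E-2}$$

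Both formulas remain valid with $G^\circ$ in place of $G$.

We restrict each interior junction to a ball of radius $\frac12\sqrt{t_0}$, with centers specified below. On these balls the denominator in Eq. (E-2) is at least $c\gamma_{t_0}$, and hence at least $ct_0^{-3/2}$. Each factor in the numerator is at most $C\gamma$. In case (ii) this holds for $G^\circ$ in the limit $\eta\to0$, by Eq. (26), and Fatou's lemma applies because $G^\circ\le C_T\gamma$. In case (iii) it holds for $G$ in the rest frame, by Eq. (21) and the choice of $a_1$.

So $\rho_j$ is at most $C$ times the occupation density of a Gaussian bridge with variance $\sigma(s)=2s(t_0-s)/t_0$. It follows that

$$\int\rho_i\rho_j\le C\iint[\sigma(s)\sigma(s')]^{-3/4}\exp\Big[-\frac{d_{ij}^2}{2(\sigma(s)+\sigma(s'))}\Big]ds\,ds', \tag{E-3}$$

where $d_{ij}$ is the distance between the two bridge means. We show that the sum over $i<j$ is at most $Cn$. Equation (E-1) then gives the lower bound $C^{-n}t_0^{-3/2}$ needed in Section 7.

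*Case (ii).* Center the balls at $jt_0\mathbf e$. Since $t_0\ge4$, the mean path advances along $\mathbf e$ with speed at least $\frac12$.

Measure $s$ backwards from the end of block $i$, and $s'$ forwards from the start of block $j$. The time lag is $L=s+s'+(j-i-1)t_0$. We have $d_{ij}\ge L/2$ and $\sigma(s)+\sigma(s')\le2L$, so the exponential in Eq. (E-3) is at most $e^{-L/16}$.

Because $\sigma(s)\ge\min(s,t_0-s)$, the integral $\int_0^{t_0}\sigma^{-3/4}e^{-s/16}ds$ is bounded uniformly in $t_0$. Each term is thus at most $Ce^{-(j-i-1)/4}$, and the sum is at most $Cn$.

*Case (iii).* Here $t_0=1$, and $x'$ is parallel to $\mathbf e$ with $|x'|\le n$. Center the balls on the helix

$$\frac jnx'+n\Big(0,\ \cos\frac{2\pi j}n-1,\ \sin\frac{2\pi j}n\Big).$$

Successive junctions are less than $9$ apart. Moreover,

$$d_{ij}\ge4\min(j-i,\,n-j+i)-19,\qquad\sigma(s)+\sigma(s')\le1.$$

The sum is again at most $Cn$.

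## Appendix F

By Eq. (29) and Section 7, the Green function of a chain of length $T$ converges weakly as $\eta\to0$, with Gaussian domination, to

$$\mathcal G_T(x)=T^{a^2T-3/2}\,Z(a\sqrt T)\,\varrho_{a\sqrt T}(x/\sqrt T).$$

By Eq. (5), $\ln\int\mathcal G_Te^{hx_1}dx$ is subadditive in $T$. By Eq. (6), it is locally bounded. Its ratio to $T$ therefore has a limit $\Psi(h)$.

Put $|x|=vT$ and $\bar v=\max(v,a)$. Equations (6), (8) and (9) give, uniformly in $v$,

$$\frac1T\ln\mathcal G_T(x)=-\frac{v^2}2+av-2a^2\ln\bar v+O\Big(\frac{a^3}{\bar v}\Big)+o(1).$$

In particular, $\Psi$ is finite. With $d=v-h-a$, Laplace's method yields

$$\Psi(h)-\frac{(h+a)^2}2+2a^2\ln h=\sup_{v\ge0}\Big[-\frac{d^2}2-2a^2\ln\frac{\bar v}h+O\Big(\frac{a^3}{\bar v}\Big)\Big].$$

For $h\ge a$ the right side is $O(a^3/h)$:

- The choice $d=0$ gives the lower bound $-Ca^3/h$.
- For $v\ge h/2$, the bracket is at most $-\frac12d^2+4a^2|d|/h+Ca^3/h\le Ca^3/h$.
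- For $v<h/2$, it is at most $-\frac18h^2+2a^2\ln(h/a)+Ca^2\le Ca^3/h$.

Finally,

$$\Psi(0)=-2a^2\ln a+a^2\lim_{A\to\infty}\big[2\ln A+A^{-2}\ln Z(A)\big],$$

and the last limit does not depend on $a$. The difference $\Psi(h)-\Psi(0)$ is Eq. (34).

## References

1. A. D. Drozdov, The end-to-end distribution function for a flexible chain with weak excluded-volume interactions, arXiv preprint (June 2004).
2. M. Fixman, J. Chem. Phys. **23**, 1656 (1955).
3. H. Yamakawa, *Modern Theory of Polymer Solutions* (Harper & Row, 1971).
4. M. Muthukumar and B. G. Nickel, J. Chem. Phys. **80**, 5839 (1984).
5. S. Stepanow, J. Phys. France **51**, 899 (1990).
6. S. Caracciolo, M. S. Causo and A. Pelissetto, End-to-end distribution function for dilute polymers, arXiv:hep-lat/9910016.
7. P. Pincus, Macromolecules **9**, 386 (1976).
8. G. Morrison et al., Stretching homopolymers, arXiv:0705.3029.
9. M. J. Westwater, Commun. Math. Phys. **72**, 131 (1980).
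10. J. Westwater, Commun. Math. Phys. **84**, 459 (1982).
11. E. Bolthausen, Probab. Theory Relat. Fields **97**, 81 (1993).
12. S. Albeverio and X. Y. Zhou, J. Math. Sci. Univ. Tokyo **5**, 561 (1998).
13. D. C. Brydges, J. Fröhlich and A. D. Sokal, Commun. Math. Phys. **91**, 141 (1983).
14. A. Bovier, G. Felder and J. Fröhlich, Nucl. Phys. B **230**, 119 (1984).
15. S. Albeverio, S. Kusuoka, S. Liang and M. Nakashima, Stochastic quantization of the three-dimensional polymer measure via the Dirichlet form method, arXiv:2311.05797.
16. D. Ioffe and Y. Velenik, The statistical mechanics of stretched polymers, arXiv:0908.0452.
17. R. van der Hofstad, F. den Hollander and W. König, Large deviations for the one-dimensional Edwards model, arXiv:math/0203214.
18. O. Izyumtseva and W. R. KhudaBukhsh, Self-intersection local times of Volterra Gaussian bridges with large end-to-end distance, arXiv:2610.35769.
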